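# A Cyclotomic Finite Rank Theorem and Its Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Finite Rank Theorem, graph parameters definable in Monadic Second Order Logic with modular counting (CMSOL) have connection matrices of finite rank. We show that parameters definable without an order satisfy a second, arithmetic condition: certain traces in their connection algebras lie in cyclotomic fields. The two conditions together characterize definability on a class of graphs if and only if the class has bounded tree-width. As an application, the Tutte polynomial at $(x,y)$ is definable without an order exactly when $x$ and $y$ lie in a cyclotomic field.

## 1. Introduction

### What the rank does not see

The standard way to show that a graph parameter is not CMSOL-definable is to exhibit a connection matrix of infinite rank. This rests on the Finite Rank Theorem of B. Godlin, T. Kotek and J. A. Makowsky [13], proved in general form by Kotek and Makowsky [14]. The theorem applies equally to definitions that use an auxiliary linear order, so it cannot decide whether such an order is needed.

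This question arises for very simple parameters. Let $\kappa(G)$ be the number of components of $G$. The usual definitions of $\alpha^{\kappa(G)}$ and of the Tutte polynomial use an order to pick a vertex in each component, cf. [19]. Let $\mathbb K\subset\mathbb C$ be the field generated by all roots of unity. We shall see that, in the vocabulary of hypergraphs and without an order:

- $2^{\lfloor\kappa(G)/2\rfloor}$ is definable, but $2^{\lfloor\kappa(G)/3\rfloor}$ is not;
- the Tutte polynomial at $(x,y)$ is definable iff $x,y\in\mathbb K$;
- the chromatic polynomial at $q$ is definable iff $q\in\mathbb K$.

All these parameters have connection matrices of finite rank.

### Main results

Join $n$ copies of a graph into a closed necklace, and evaluate on it a character of a connection algebra of $f$. The result has the form $\sum_\lambda p_\lambda(n)\lambda^n$ with polynomials $p_\lambda$. We call $f$ *cyclotomic* if the numbers $p_\lambda(0)$ always lie in $\mathbb K$. We prove:

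1. Every CMSOL-parameter has finite rank and is cyclotomic (Theorem 7).
2. On graphs of bounded tree-width, every cyclotomic parameter of finite rank is a CMSOL-parameter (Theorem 8).
3. This converse fails on every class of unbounded tree-width (Theorem 9).

### Earlier work

For words, which are ordered, finite rank characterizes definability by results of M. Droste and P. Gastin [9] and of N. Labai and Makowsky [15]. For graph *properties*, the converse was proved by M. Bojańczyk and Mi. Pilipczuk for bounded tree-width [3]. Its analogues hold for bounded linear clique-width [2] and, by recent work of S. Siebertz, for bounded clique-width [23]. On arbitrary graphs there are uncountably many undefinable parameters of finite rank [16].

The proofs for properties guess a decomposition. For a property the number of successful guesses is irrelevant. In a sum it multiplies the value, and Theorem 7 implies that it cannot always be divided out. We replace guessing by signed weights of total mass one. Where rotational symmetry makes this impossible, we construct a canonical cyclic decomposition and compute a trace.

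Our reduction to graphs without clique separators, and the use of closest separators in them, follow the isomorphism tests of [18, 10], which build on [17]. Cyclic arrangements of crossing separations are known as flowers [21]; see [5] for a recent decomposition theorem for graphs. We need definable versions and prove them directly. Theorem 7 is analogous to H. Bass's theorem on traces of idempotents in group algebras [1].

### Outline of the paper

Section 2 defines CMSOL-parameters and, as a first example, counts components without an order. Section 3 states the theorems, and Section 4 proves Theorem 7. Sections 5–7 prove the converse. Section 8 contains the applications and the proof of Theorem 9.

## 2. Counting Components without an Order

Graphs are finite and may have loops and parallel edges. They are structures in the vocabulary of hypergraphs, with universe $V\cup E$, the incidence relation, and no order. *Definable* means definable in CMSOL, possibly using colorings already introduced. A *step function* has finitely many values, each taken on a definable class of arguments.

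**Definition 1.** A complex graph parameter $f$ is a *CMSOL-parameter* if
$$f(G)=\sum_{c:V\cup E\to\Sigma}\beta(G,c)\prod_{x\in V\cup E}w(c(x))\tag{1}$$
for a finite set $\Sigma$, weights $w:\Sigma\to\mathbb C$ and a complex step function $\beta$.

These are exactly the linear combinations of complex evaluations of the CMSOL-polynomials of [14]. Given a polynomial in the normal form of that paper, record the summation variables and the truth values of the formulas in the monomials in the colors. Conversely, split (1) according to the value of $\beta$.

**Definition 2.** Let $D\subseteq V\cup E$ be nonempty. A *$\mathbb K$-sum on $D$* is an expression (1) in which $c$ and $x$ range over the colorings and elements of $D$, and $\beta$ has values in $\mathbb K$. The weights may be complex, and $\beta$ may refer to the whole structure.

**Lemma 3.**

(i) The $\mathbb K$-sums on $D$ are closed under addition, multiplication, and summation over the colorings of $D$ with finitely many colors. They include the $\mathbb K$-sums on definable subsets of $D$, the $\mathbb K$-valued step functions, and the products $\prod_{x\in D}\omega(x)$ with $\omega$ a complex step function. In particular, if an element of $D$ is definable, they include all complex step functions.

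(ii) Let $\mathcal D$ be a definable family of disjoint nonempty subsets of $D$. Let $g(D')$ be a $\mathbb K$-sum on $D'$, given by one expression for all $D'\in\mathcal D$. Then $\prod_{D'\in\mathcal D}g(D')$ is a $\mathbb K$-sum on $D$.

(iii) Suppose formulas with parameters define one or two expansions of the structure as the parameters range over a definable set. If $g$ is a $\mathbb K$-sum in the expanded vocabulary, its average over these expansions is a $\mathbb K$-sum.

*Proof.* (i) Take the disjoint union of the color sets for addition, and their product for multiplication and summation. Give elements outside a subset a blank color of weight 1. For the last product, force $x$ to have a color of weight $\omega(x)$.

(ii) First let $g$ be a constant $\alpha\in\mathbb K$. Write $\alpha=(\zeta_1+\dots+\zeta_p)/q$ with roots of unity $\zeta_i$ and a positive integer $q$. Color each $D'$ by residues modulo $q$ with sum zero, giving every element weight $1/q$. This contributes $1/q$ for each $D'$. Give each $D'$ also a constant color $i\in\{1,\dots,p\}$. The product of the corresponding $\zeta_i$ is a step function, because CMSOL can count the members of each color modulo a fixed number by choosing a transversal. The total is $\alpha^{|\mathcal D|}$.

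In general, combine the colorings of the sets $D'$ into one coloring. The product of the values of $\beta$ is then a product of finitely many powers of the kind just treated.

(iii) Replace $\beta$ by its average, which is a step function. ∎

In particular, $\alpha^{\kappa(G)}$ is a CMSOL-parameter for every $\alpha\in\mathbb K$.

**Definition 4.** Let $\Omega$ be a fixed finite set of vectors. An *expansion over $\Omega$ on $D$* of a vector-valued function is an expression $\sum_{u\in\Omega}g_u\,u$ for it in which the $g_u$ are $\mathbb K$-sums on $D$.

A *lottery on $D$* is a definable set of colorings $c$ of $D$, its *outcomes*, together with a $\mathbb K$-sum $\mu(c)$ on $D$ whose values on the outcomes add up to 1. These values may be negative.

Suppose a function has an expansion which uses an outcome $c$ and is correct for every outcome. Multiplying by $\mu(c)$ and summing gives an expansion which does not use $c$. So we may hold a lottery and treat its outcome as part of the structure. By Lemma 3 we may hold boundedly many lotteries in succession, and any number in parallel on a definable family of disjoint sets. For example, a definable set of bounded size can be ordered by numbering it uniformly at random.

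## 3. Cyclotomic Parameters: The Framework

An *$r$-labeled graph* has $r$ distinct vertices labeled $1,\dots,r$. The $r$-sum $GG'$ identifies equally labeled vertices and keeps all edges. This defines a commutative monoid $\mathcal G_r$. A parameter $f$ has *finite rank* if the connection matrix $(f(GG'))_{G,G'\in\mathcal G_r}$ has finite rank for every $r\ge0$. Its *connection algebras* [11]
$$\mathcal Q_r=\mathbb C[\mathcal G_r]\big/\{x: f(xG)=0\text{ for all }G\in\mathcal G_r\}$$
are then finite-dimensional. Permuting labels, forgetting a label and adding an isolated labeled vertex induce linear maps between them. A *character* is a unital algebra homomorphism to $\mathbb C$.

An *$(r,m)$-piece* is an $r$-labeled graph with a *left* and a *right* tuple, each consisting of $m$ distinct unlabeled vertices. It is *proper* if the two tuples have no vertex in common. The product $HH'$ identifies the labeled vertices, and identifies the right tuple of $H$ with the left tuple of $H'$. The pieces form a monoid in which the proper pieces form an ideal. The *closure* $\mathrm{cl}(H)\in\mathcal G_r$ identifies the left tuple of $H$ with its right tuple. Clearly $\mathrm{cl}(HH')\cong\mathrm{cl}(H'H)$.

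**Lemma 5.** Let $f$ have finite rank. The algebra spanned by the $(r,m)$-pieces has a finite-dimensional quotient $\mathcal A_{r,m}$ on which closure induces a linear map $\mathrm{Tr}:\mathcal A_{r,m}\to\mathcal Q_r$ with $\mathrm{Tr}(xy)=\mathrm{Tr}(yx)$.

*Proof.* Factor out the two-sided ideal of all $x$ such that $\mathrm{cl}(xy)=0$ in $\mathcal Q_r$ for all $y$. Its codimension is the rank of the matrix $f(\mathrm{cl}(HH')G)$ with rows $H$ and columns $(H',G)$. Fix which left and right vertices coincide in $H$ and in $H'$. Then $\mathrm{cl}(HH')G$ is a sum, along a fixed number of labels, of a graph determined by $H$ and a graph determined by $(H',G)$. So the matrix consists of finitely many blocks of finite rank. ∎

We recall two facts about a finite-dimensional complex algebra $\mathcal A$ and a linear map $T$ on it with $T(xy)=T(yx)$. By Wedderburn's theorem, $\mathcal A$ is the direct sum of its radical and a product of matrix algebras. Let $\rho_i$ be the irreducible representations, and let $e_i$ be an idempotent of rank one in the $i$-th matrix algebra. Every idempotent $e$ is conjugate to one in the semisimple part, so
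$$T(e)=\sum_i\operatorname{rank}\rho_i(e)\;T(e_i).\tag{2}$$
If $e_\lambda$ are the spectral idempotents of $x\in\mathcal A$, then $x^ne_\lambda=\sum_l\binom nl\lambda^{n-l}(x-\lambda)^le_\lambda$. Hence there are unique polynomials $p_\lambda$ such that, for large $n$,
$$T(x^n)=\sum_{\lambda\ne0}p_\lambda(n)\lambda^n,\qquad\text{and}\qquad p_\lambda(0)=T(e_\lambda).\tag{3}$$

**Definition 6.** A parameter $f$ of finite rank is *cyclotomic* if the following holds for all $r,m$, every character $\chi$ of $\mathcal Q_r$ and every proper $(r,m)$-piece $H$. In the representation
$$\chi(\mathrm{cl}(H^n))=\sum_{\lambda\neq0}p_\lambda(n)\lambda^n\qquad(n\text{ large}),$$
all $p_\lambda(0)$ lie in $\mathbb K$.

The numbers $\lambda$ and the other coefficients of $p_\lambda$ are unrestricted.

**Theorem 7 (Cyclotomic Finite Rank Theorem).** Every CMSOL-parameter has finite rank and is cyclotomic.

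**Theorem 8 (Converse).** Let $f$ be a cyclotomic parameter of finite rank. For every $k$ there is a CMSOL-parameter which agrees with $f$ on all graphs of tree-width at most $k$.

**Theorem 9 (Range of the converse).** For every class $\mathcal C$ of unbounded tree-width there is an integer-valued cyclotomic parameter of finite rank which agrees on $\mathcal C$ with no CMSOL-parameter.

Having tree-width at most $k$ is definable. So a parameter which vanishes on graphs of large tree-width is a CMSOL-parameter if and only if it has finite rank and is cyclotomic.

### Merits and limitations

The new condition is easy to test: cycles suffice for the applications in Section 8. It concerns definitions without an order only. Theorem 7 also covers definitions in the weaker vocabulary of graphs. We do not prove a converse for that vocabulary, where the natural range would be bounded clique-width.

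## 4. Proof of the Cyclotomic Finite Rank Theorem

Fix $\Sigma$, $w$ and a number $q$. The *type* of a structure is the set of CMSOL-sentences true in it with quantifier rank and moduli at most $q$. There are finitely many types. Sums, products and closures are quantifier-free transductions of disjoint unions, so they respect types [14, Section 3].

In a *colored* $r$-labeled graph, all elements except the labeled vertices carry colors from $\Sigma$. The types of these graphs form a finite commutative monoid $N$, and
$$\Psi(G)=\sum_c\Big(\prod_xw(c(x))\Big)\,\mathrm{type}(G,c)$$
defines a unital algebra homomorphism $\Psi:\mathbb C[\mathcal G_r]\to\mathbb C[N]$.

**Lemma 10.** Every character $\chi$ of $\mathbb C[\mathcal G_r]$ which vanishes on $\ker\Psi$ satisfies the condition of Definition 6.

*Proof.* By lying-over, a character of the image of $\Psi$ extends to $\mathbb C[N]$. So $\chi=\psi\circ\Psi$ for a character $\psi$. As $N$ is finite, the values of $\psi$ on $N$ are zero or roots of unity.

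Color proper pieces everywhere except on the labeled and the right vertices. Their types form a finite semigroup $N'$ under the product. Put $T(a)=\psi(\mathrm{cl}(a))\in\mathbb K$ for $a\in N'$, and adjoin an identity with $T(1)=0$. Then $T(ab)=T(ba)$. Let $x\in\mathbb C[N']$ be the weighted sum of the types of the colorings of $H$. Colorings of $\mathrm{cl}(H^n)$ correspond to $n$-tuples of colorings of $H$, so $\chi(\mathrm{cl}(H^n))=T(x^n)$. By (3) it suffices to show that $T(e)\in\mathbb K$ for every idempotent $e\in\mathbb C[N']$.

Let $\sigma$ be an automorphism of $\mathbb C$ fixing $\mathbb K$, and apply it to the coefficients of $e$. For every representation $\rho$ and every $a\in N'$, the trace of $\rho(a)$ is a sum of roots of unity. Therefore
$$\operatorname{rank}\rho(e^\sigma)=\operatorname{tr}\rho(e^\sigma)=\sigma(\operatorname{tr}\rho(e))=\operatorname{rank}\rho(e).$$
By (2), $T(e)=T(e^\sigma)=\sigma(T(e))$. This holds for all $\sigma$, so $T(e)\in\mathbb K$. ∎

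*Proof of Theorem 7.* Let $f$ be given by (1), and let $q$ bound the formulas defining $\beta$. Summing over the colors of the labeled vertices shows that $f$ is a linear function of $\Psi$. So the ideal $\ker\Psi$ vanishes in $\mathcal Q_r$. Hence $\dim\mathcal Q_r\le|N|$, and Lemma 10 applies to every character of $\mathcal Q_r$. ∎

## 5. Reduction to Graphs without Clique Separators

In Sections 5–7, $G$ is a nonempty graph of tree-width at most $k$, where $k\ge1$. *Bounded* means bounded independently of $G$. We use the following known results.

**(F1)** On directed graphs of bounded out-degree, and on simple graphs of bounded tree-width, quantification over sets of edges can be expressed by quantification over sets of vertices [7].

**(F2)** In linearly ordered simple graphs of tree-width at most $k$, an *elimination forest* of width at most $k$ is definable. This is a rooted forest on the vertices in which adjacent vertices are comparable and each subtree has at most $k$ neighbors outside it. Indeed, [3, 4] give a transduction which attaches a tree decomposition of width at most $k$ to the graph. Take its lexicographically least successful guess, and arrange the vertices by their topmost bags, breaking ties by the order.

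**(F3)** An inclusion-minimal separator $Z$ of nonadjacent vertices $x,y$ is an *important $(x,y)$-separator* if no $x$–$y$ separator of size at most $|Z|$ leaves $x$ in a strictly larger component, with respect to inclusion. At most $4^k$ important $(x,y)$-separators have size at most $k$ [20, 6].

**(F4)** For a vertex set $A$, either there are $p+1$ disjoint paths each joining two vertices of $A$, or some set of at most $2p$ vertices meets all such paths [12].

**(F5)** Two bipartitions of a finite set *cross* if all four intersections of their sides are nonempty. Suppose a family of bipartitions has every singleton as a side, and has these four intersections as sides whenever two members cross. Then its uncrossed members are the edges of a tree whose leaves are the elements. Every other side is a union of branches at one node. At each node, the sides that are unions of at least two branches and omit at least two are: none, or all such unions, or the intervals of a cyclic order [8].

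### Hierarchies

Let $\Gamma$ be the simple graph on $V(G)$ in which two vertices are adjacent unless a set of at most $k$ other vertices separates them in $G$. It is definable, and every separation of $G$ of order at most $k$ is one of $\Gamma$. So nonadjacent vertices of $\Gamma$ are separated in $\Gamma$ by at most $k$ vertices. A tree decomposition of $G$ of width at most $k$ with no bag contained in another is also one of $\Gamma$. Cliques, components and open neighborhoods $N(\cdot)$ now refer to $\Gamma$.

A *hierarchy* is a family of connected sets generated as follows. The components of $\Gamma$ are members. Each member $C$ has a nonempty *margin* $M\subseteq C$, and the components of $C\setminus M$ are members, its *children*. We require each *boundary* $S=N(C)$ to be a clique. The *bag* of $C$ is $B=M\cup S$, regarded as an induced subgraph of $\Gamma$.

**Lemma 11.** A lottery yields a definable hierarchy in which no bag has a clique separator.

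*Proof.* Start with the components of $\Gamma$ as their own margins. In round $j=1,\dots,k+1$, assume that no bag has a clique separator of size less than $j$, and consider a bag $B=M\cup S$.

Call the maximal induced subgraphs of $B$ without a clique separator of size at most $j$ its *blocks*. The blocks and the clique separators of size $j$, joined by inclusion, form a tree decomposition of $B$. The branches at a separator $Q$ correspond to the components of $B\setminus Q$, each of which has neighborhood $Q$. This follows by cutting along one separator and using induction; cf. [10, Section 3].

The boundary of each child is a clique meeting $M$. Hence $M$ is connected and every vertex of $S$ has a neighbor in $M$. So no subset of $S$ separates $B$, and no node of the tree equals $S$. The nodes containing $S$ form a nonempty subtree. Choose a node $\nu$ of this subtree with weight $1-\frac12\deg\nu$, taking degrees in the subtree. The weights add up to 1. Coding each node $\nu$ by $\nu\setminus S$, and writing the degree as a sum over codes, we obtain a lottery on $M$.

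For each separator $Q$ of the tree, add to the hierarchy the components of $\Gamma\setminus Q$ which meet $B$ and miss $\nu$. Each consists of a component of $B\setminus Q$ inside $M$ and the old children adjacent to it, and has boundary $Q$. The result is a hierarchy. The bag $B$ is replaced by $\nu$ and the remaining blocks, none of which has a clique separator of size at most $j$. All bags are treated in parallel. ∎

A *bundle* is the set of all members with a given boundary $S$. If $S\neq\emptyset$, they have the same parent, namely the lowest member whose margin meets $S$.

**Lemma 12.** After a further lottery, the boundary of every bundle has a definable linear order.

*Proof.* Every $v\in N(C)$ has an edge of $G$ into $C$. Otherwise $N(C)\setminus\{v\}$, which has at most $k$ vertices, would separate $v$ from $C$ in $G$.

For each bundle with nonempty boundary $S$, number uniformly at random the vertices of $S$ in the margin of the parent. Write the number of $v$ on all edges from $v$ into members of the bundle. Different bundles use disjoint sets of edges.

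Now order $N(C)$ by the height of the margins containing its vertices, and break ties by the numbers on their edges into $C$. Vertices in the margin of one ancestor were numbered together, for the child of that ancestor which contains $C$. So this is a linear order, and it is the same for all members of a bundle. ∎

### Ordering a bag from a root

Fix a bag $B=M\cup S$, and take neighborhoods within $B$. For $X\subseteq B$ write $N[X]=X\cup N(X)$, $X^*=B\setminus N[X]$ and $d(X)=|N(X)|$. We have the standard inequalities
$$d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad d(X\cap Y^*)+d(Y\cap X^*)\le d(X)+d(Y).\tag{4}$$
Moreover,
$$B\setminus Z\text{ has at most }k2^{|Z|}\text{ components, for every }Z\subseteq B.\tag{5}$$
Otherwise more than $k$ components would have the same neighborhood, which would then be a clique separator.

A *root* is a subset of $B$ of bounded size which is not a clique.

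**Lemma 13.** Let $R$ be a definable root, and let $D\subseteq M$ be definable and nonempty with $N(D\setminus R)\subseteq R$. A lottery on $D$ yields a definable linear order of $D$.

*Proof.* Let $A^+$ be the union of $A$ and all important separators of size at most $k$ between vertices of $A$. Put $F(x)=(R\cup\{x\})^{+++}$. This set is definable, and bounded by (F3). We claim that, for nonadjacent $x,y$, the set $F(x)\cup F(y)$ contains an $x$–$y$ separator.

Let $Z$ be the minimum $x$–$y$ separator closest to $x$, and let $X\ni x$ and $Y\ni y$ be the components of $B\setminus Z$ containing them. We first show:

> If $C\ne X$ is a component of $B\setminus Z$ and $z\in C$, then $N(C)$ is an important $(z,x)$-separator.

It is a minimal separator, since $N(C)\subseteq Z=N(X)$. Suppose $C'\supsetneq C$ is connected, $x\in C'^*$ and $d(C')\le d(C)$. Then $C'$ meets $Z$, so $X\cap C'^*$ is a proper subset of $X$ containing $x$. Also $N(C'\cap X^*)\supseteq N(C)$. By (4), $d(X\cap C'^*)\le d(X)$, contradicting the choice of $Z$.

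If $R$ meets $X$, it also meets the component of $x$ for the minimum separator closest to $y$. By symmetry, that separator lies in $F(y)$. Otherwise, either $R\subseteq Z$, or $R$ meets a component $C\neq X$, and $N(C)$ is not a clique. In both cases $(R\cup\{x\})^+$ contains two nonadjacent vertices of $Z$. They have an important separator of size at most $k$, and it meets $Y$. Hence $Z=N(Y)\subseteq F(x)$. This proves the claim.

Form a directed graph on $D\cup\{*\}$ with arcs from $x\in D$ to $D\cap F(x)$, and from $*$ to $D\cap\bigcup_{x\in R}F(x)$. Every vertex is reachable from $*$. If not, let $C$ be a component of the unreachable part of $D$. Then $C$ misses $R$, and every vertex of $N(C)$ is reachable or in $R$. Either $N(C)$ separates $B$ or it contains $R$, so it contains nonadjacent vertices $x,y$. By the claim $F(x)\cup F(y)$ meets $C$, a contradiction.

Grow a spanning tree from $*$, processing its vertices in preorder. When a vertex is processed, its out-neighbors not yet in the tree become its children and are numbered $1,2,\dots$ uniformly at random. The resulting coloring $c$ of $D$ determines the run and has probability $\prod_x1/c(x)$, so this is a lottery. The tree is the unique spanning tree in which each set of siblings is numbered $1,2,\dots$ and the parent of each vertex is its first in-neighbor in preorder. By (F1) its preorder is definable. ∎

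## 6. Roots and Rings

Roots cannot always be chosen by a lottery, a long cycle being the basic example. The alternative is the following structure.

**Definition 14.** A *ring* in $B$ consists of a set $W$ and a cyclic sequence of pairs $(D_t,Z_t)$ of subsets of $B\setminus W$. All $Z_t$ have the same size $m\geq1$, with $|W|+2m\le k+1$, and:

(R1) The $D_t$ are nonempty and partition $B\setminus W$. Also $Z_t\subseteq D_t\cup Z_{t+1}$ and $D_t\cap Z_{t+1}=\emptyset$.

(R2) For every clique not contained in $W$ there is exactly one $t$ such that the clique meets $D_t$ and lies in $W\cup D_t\cup Z_{t+1}$.

(R3) $\bigcup_tZ_t$ is not a clique.

**Proposition 15.** There is a constant $n$ such that, if $|B|>n$, a lottery on $M$ yields either a definable root, or a ring definable up to two choices as in Lemma 3(iii).

Since $S$ is bounded and ordered, subsets of $B$ can be coded by colorings of $M$.

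### 6.1. Tight sets

The lottery proceeds in stages. At stage $j$ we have a constant $s$ and a definable set $U\subseteq B$ with $|U|>n$. Writing $\|X\|=|X\cap U|$, we require
$$\|X\|>s\ \text{ and }\ \|X^*\|>s\quad\text{imply}\quad d(X)\ge j.\tag{$I_j$}$$
Stage 1 starts with $U=B$ and $s=0$. Put
$$\theta=2s+j,\qquad \ell=k4^j+2j+1,\qquad a=k2^j\theta+\ell^2s+2j,\qquad b=2a+j.$$
Each stage will yield a root, a ring, or a set of more than $n$ vertices satisfying $(I_{j+1})$ with $a$ in place of $s$. These constants depend only on $k$ and $j$, and we choose $n$ large compared with all of them for $j\le k+2$. Stage $k+2$ is never reached: some separation of order at most $k+1$ has at least $|U|/3-k-1$ vertices of $U$ strictly on each side.

Fix a stage. A set $X$ is *tight* if $d(X)=j$ and $\|X\|,\|X^*\|>s$. Then $X^*$ is tight and $X^{**}=X$. Every component of $X$ with more than $s$ vertices of $U$ is tight and has neighborhood $N(X)$. From (4) and $(I_j)$ we get:

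(T) If $X,Y$ are tight and $\|X\cap Y\|,\|X^*\cap Y^*\|>s$, then $X\cap Y$ and $X\cup Y$ are tight.

**Lemma 16.** There is no set $A$ of $\ell$ vertices each of whose subsets has the form $A\cap X$ with $d(X)\le j$.

*Proof.* Apply (F4). If there are $j+1$ disjoint paths, choose $X$ containing exactly one end of each. Then $N(X)$ meets all of them, which is impossible. Otherwise, deleting at most $2j$ vertices leaves at least $\ell-2j$ components, contradicting (5). ∎

**Lemma 17.** Let $X$ be tight with $\|X\|>\ell p+s+2j$. Let $\mathcal Y$ be a family of tight sets $Y$ with $\|Y\cap X\|\le p$ and $\|Y\cap X^*\|>s$. Then $F=X^*\cup\bigcup\mathcal Y$ is tight and $\|F\cap X\|\le\ell p$. Consequently $F^*=X\cap\bigcap_{Y\in\mathcal Y}Y^*$ is tight and $\|F^*\|\ge\|X\|-\ell p-j$.

*Proof.* Suppose a subfamily covers at most $\ell p$ vertices of $U\cap X$. Adding its members to $X^*$ one at a time preserves tightness by (T), since at each step more than $s$ vertices of $U\cap X$ avoid both sets and their neighborhoods.

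Take a minimal subfamily covering $U\cap X\cap F$. Each member covers a vertex of this set which no other member covers. If there were $\ell$ members, their unions with $X^*$ would contradict Lemma 16. So $\|F\cap X\|\le\ell p$, and the first paragraph applies to all of $\mathcal Y$. ∎

### 6.2. From a cross to a ring

A *cross* is a pair $(X,Y)$ of tight sets whose four *corners*
$$P_0=X\cap Y,\quad P_1=X^*\cap Y,\quad P_2=X^*\cap Y^*,\quad P_3=X\cap Y^*$$
each contain more than $\theta$ vertices of $U$. Its *hub* is $W=N(X)\cap N(Y)$. Its *links* are
$$L_0=N(Y)\cap X,\quad L_1=N(X)\cap Y,\quad L_2=N(Y)\cap X^*,\quad L_3=N(X)\cap Y^*.$$
We have $|W|+|L_i|+|L_{i+2}|=j$. As $N(P_i)\subseteq W\cup L_i\cup L_{i+1}$, condition $(I_j)$ gives $|W|+|L_i|+|L_{i+1}|\ge j$. So all links have the same size $m$, and $|W|+2m=j$.

Every clique of $B\setminus W$ lies in some $L_i\cup P_i\cup L_{i+1}$. Repeating the cyclic sequence $L_0,P_0,L_1,P_1,\dots$ periodically, with indices in $\mathbb Z$, gives an infinite graph covering $B\setminus W$. We call it the *unrolling*. It can also be described as alternating copies of $X$ and $X^*$ joined along copies of $L_1$ and $L_3$, and likewise for $Y$.

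Call two crosses *equivalent* if they have the same hub and the same unrolling, up to shift and reversal. Interchanging $X$ and $Y$, or replacing $Y$ by $Y^*$, gives an equivalent cross. Moreover:

(N) Crosses $(X,Y)$ and $(X,Y')$ with $Y\subseteq Y'$ are equivalent.

Indeed, $L_1\subseteq L_1'$ and $L_3'\subseteq L_3$. Comparing sizes shows that both inclusions are equalities.

**Lemma 18.** Suppose $B\setminus W$ is connected. The unrolling, with a choice of direction, determines a ring. This ring is definable from the cross.

*Proof.* Here $m\ge1$. There are $m$ disjoint $L_i$–$L_{i+1}$ paths in $L_i\cup P_i\cup L_{i+1}$. Otherwise Menger's theorem gives a smaller separator which, together with $W\cup L_{i+2}$, separates $P_{i+1}$ from $P_{i+2}$, contradicting $(I_j)$. Concatenating these paths gives $m$ disjoint two-way infinite paths in the unrolling, the *strands*. Every vertex is connected to a strand, since $B\setminus W$ is connected.

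We work in the unrolling, where $\|\cdot\|$ counts preimages of $U$. A *cut* is a set $A$ with $d(A)=m$ which contains all vertices sufficiently far to the left and none sufficiently far to the right. Then $N(A)$ has one vertex on each strand, and $A$ contains exactly the part of the strand before it. By (4), cuts are closed under union and intersection. The set $\Lambda_i$ of all vertices to the left of $L_i$ is a cut.

Write $A\ll A'$ if $N[A]\subseteq A'$. This holds whenever $N(A)$ strictly precedes $N(A')$ on every strand. For then $N[A]$ misses $N(A')$, and each of its vertices is connected within $N[A]$ to the far left. We claim:
$$\text{if } A\not\ll A',\text{ then }\|A'\cap A^*\cap P_i\|\le s\text{ for every }i.\tag{6}$$
Replacing $A$ by $A\cup\Lambda_i$ and $A'$ by $A'\cap\Lambda_{i+1}$, we may assume $A'\cap A^*\subseteq P_i$. The neighbors of this set lie in $N(A')\setminus A$ or in $N(A)\cap N[A']$. A strand on which $N(A)$ does not strictly precede $N(A')$ contains at most one of them. So the projection of the set has fewer than $|W|+2m=j$ neighbors in $B$, and (6) follows from $(I_j)$.

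Since $\|P_i\|>2s+m$, (6) gives the following for every cut $A$ and every $i$:
$$A\ll\Lambda_{i+1},\qquad\text{or}\qquad\Lambda_i\ll A\ \text{ and }\ \|A\cap P_i\|>s.\tag{7}$$
Taking the largest $i$ with $\Lambda_i\ll A$, we get $\Lambda_i\ll A\ll\Lambda_{i+2}$. If also $A\not\ll A'$, then $A'\ll\Lambda_{i+3}$ by (7), and (6) gives
$$\|A'\setminus A\|\le3s+4m.\tag{8}$$

Let $\mathrm{vol}(A)=\|A\setminus\Lambda_0\|-\|\Lambda_0\setminus A\|$. For each integer $v$, form the union of all cuts of volume at most $v$. It is a cut, because all but finitely many of these cuts lie in a single $\Lambda_i$ of volume at most $v$. List the distinct unions as
$$\cdots\subsetneq A_t\subsetneq A_{t+1}\subsetneq\cdots.$$
Changing the reference cut $\Lambda_0$ changes volumes by a constant. So this chain depends only on the directed unrolling, and is invariant under the shift by one full turn.

By (7), the union $A^{(i)}$ for $v=\mathrm{vol}(\Lambda_i)$ satisfies $\Lambda_i\subseteq A^{(i)}\ll\Lambda_{i+1}$. Thus each set $N[A_{t+1}]\setminus A_t$ lies in some $\Lambda_{i+2}\setminus\Lambda_i$, which projects isomorphically onto an induced subgraph of $B$. Let $D_t$ and $Z_t$ be the projections of $A_{t+1}\setminus A_t$ and $N(A_t)$, with $t$ taken modulo the period.

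Then (R1) is immediate. For (R2), lift the clique and take the first $A_{t+1}$ which meets it. For (R3), note that $N(A^{(0)})$ projects into $X$ and $N(A^{(2)})$ into $X^*$.

Finally, by (7) one period of the chain is determined by the cuts whose neighborhoods lie within a bounded number of turns. Given the cross, these are coded by bounded tuples of subsets of $B$. Their volumes can be compared by a formula: either one cut contains the other, or both differences are bounded by (8). So the ring is definable. ∎

### 6.3. Belts

It remains to remove the dependence on the cross. A *belt* is a connected graph whose nodes, called *members*, are tight sets, such that:

(B1) Adjacent members share more than $s$ vertices of $U$.

(B2) For each member $X$, the *private part* $X^\circ=X\cap\bigcap Y^*$ has more than $\theta$ vertices of $U$. Here $Y$ ranges over the members at distance at least 2 from $X$.

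(B3) Each member has another member at distance 11.

By (T), the union of a connected set of members is tight whenever some member has distance at least 2 from all of them.

**Lemma 19.** A definable belt yields a definable root, or a ring definable up to two choices.

*Proof.* For a member $X$ and $c\in\{3,4\}$, let $O_c(X)$ be the union of the members at distance at most $c$ from $X$. A *probe* for $(X,c)$ is a connected set of members at distances between 2 and 9 from $X$, including one at distance at most $c$ and one at distance at least $c+2$.

If $Y$ is the union of a probe, then $(O_c(X),Y)$ is a cross. Its four corners contain the private parts of these two members, of $X$, and of a member at distance 11.

Two probes for $(X,c)$, with unions $Y$ and $Y'$, give equivalent crosses. If together they are connected, they form a probe, and (N) applies. Otherwise the private parts of the members of each probe avoid the closed neighborhood of the other union. So $Y''=Y'\cap Y^*$ is tight by (T), and $(O_c(X),Y'')$ is a cross by the same private parts. Now apply (N) to $Y''\subseteq Y'$ and $Y''\subseteq Y^*$.

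Let $X'$ be adjacent to $X$, and let $X=X_0,X_1,\dots,X_8$ be a shortest path. Then $\{X_3,\dots,X_8\}$ is a probe for $(X,3)$, $(X,4)$ and $(X',4)$. Also $O_3(X)\subseteq O_4(X)\cap O_4(X')$. By (N) and the connectivity of the belt, all crosses obtained from probes are equivalent.

The crosses $(O_4(X_0),X_3\cup\dots\cup X_8)$ form a definable set, so their common hub $W$ is definable. If $B\setminus W$ is disconnected, $W$ is a root. Otherwise Lemma 18 gives at most two rings, one for each direction. ∎

### 6.4. One stage

A *family of terminals* is a nonempty definable family of connected tight sets, each with more than $\theta$ vertices of $U$, such that $T\subseteq T'^*$ for distinct members $T,T'$.

**Lemma 20.** Either $U$ satisfies $(I_{j+1})$ with $a$ in place of $s$, or there is a definable belt, or there is a family of terminals. The case distinction is definable.

*Proof.* For the last alternative it suffices to find a nonempty definable family of tight sets $X$ with $\|X\|>k2^j\theta$ and $X\subseteq X'^*$ for distinct members. By (5), their components with more than $\theta$ vertices of $U$ are then terminals. Call a tight set $X$ *short* if $a<\|X\|\le b$.

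*Case 1: there is no short set.* Call a tight set *deep* if $\|X\|,\|X^*\|>a$. Both numbers then exceed $b$. If there is no deep set, the first alternative holds. Otherwise we take the minimal deep sets.

Let $X\ne Y$ be two of them. If $\|X\cap Y^*\|\le a$, then $\|X\cap Y\|$ and $\|X^*\cap Y^*\|$ exceed $b-a-j=a$. By (T), $X\cap Y$ is deep, contradicting minimality. So $\|X\cap Y^*\|>a$, and symmetrically $\|X^*\cap Y\|>a$. By (T), $X\cap Y^*$ is deep, whence $X\subseteq Y^*$.

*Case 2: there are short sets.* Join two of them if they share more than $s$ vertices of $U$. Apply Lemma 17 with $p=s$ to a short set and the short sets not joined to it. It shows that these cover at most $\ell s$ of its vertices in $U$, and that (B2) holds.

If this graph is a belt, we are done. Otherwise the union $F$ of each of its components is tight. If there are several components, this follows from (T) and (B2). If there is one, all members are within distance 10 of some $X$. Apply Lemma 17 with $p=b$, successively for $c=0,\dots,9$, to $O_c(X)^*$ and the members at distance $c+1$. Each step adds at most $\ell b+j$ vertices of $U$ to $O_c(X)$, so the hypothesis holds for large $n$. Hence $F=O_{10}(X)$ is tight.

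A short set $Y$ from another component has $\|Y\cap F\|\le\ell s$, so it is not contained in $F$. Therefore the sets $F$ are definable: they are the minimal sets which contain a short set and, with every short set, all short sets joined to it. Apply Lemma 17 with $p=\ell s$ to $F$ and the short sets $Y$ from other components. The resulting sets $F\cap\bigcap Y^*$ form the required family. ∎

*Proof of Proposition 15.* By Lemmas 19 and 20 we may assume a family of terminals. If it has one member $T$, then $N(T)$ is a root.

Otherwise call a tight set $X$ *clean* if every terminal lies in $X$ or in $X^*$, and both cases occur. By (T), the bipartitions of the terminals induced by clean sets satisfy the hypothesis of (F5). Also by (T), each side $I$ has a least clean set $X_I$, which is contained in every clean set containing the terminals of $I$. Thus $X_I\subseteq X_{I'}^*$ for disjoint sides $I,I'$. By minimality, every component of $X_I$ contains a terminal, and so has neighborhood $N(X_I)$.

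For a node $\nu$ of the tree in (F5), put $U_\nu=\bigcup N(X_I)$, the union over its branches $I$. Call $\nu$ *large* if its degree exceeds $\max\{\ell,22,k2^n\}$. Then $|U_\nu|>n$ by (5). Distinct large nodes have distinct sets $U_\nu$. Indeed, if $\nu'$ lies in the branch $I$ of $\nu$, then $U_\nu$ misses $X_I$, while all but at most $2j$ vertices of $U_{\nu'}$ lie in $X_I$.

We hold a lottery with the following outcomes.

- Each large node $\nu$, coded by $U_\nu$, has weight 1.
- Each pair of a node $\nu$ and a branch $I$ at $\nu$ is coded by $X_I$. It has weight $-\frac12$ if $\nu$ is large, and $\frac1{\deg\nu}-\frac12$ otherwise.

The weights form a step function. Their sum is the number of nodes minus the number of edges, which is 1. An outcome of the second kind gives the root $N(X_I)$. For a large node $\nu$, consider the three possibilities in (F5).

It is impossible that all unions of branches are sides, by Lemma 16. If the sides are the intervals of a cyclic order $I_1,I_2,\dots$, then the sets $X_{I_i\cup I_{i+1}}$, joined in a cycle, form a definable belt, and Lemma 19 applies.

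In the remaining case we show that $U_\nu$ satisfies $(I_{j+1})$ with the constant $a\ge j(j+1)$. Suppose that $d(Y)\le j$ and that $Y$ and $Y^*$ each contain more than $a$ vertices of $U_\nu$. Then $Y$ meets $N(X_I)$ for at least $j+2$ branches. At most $j$ of these sets $X_I$ meet $N(Y)$, so at least two lie in $Y$. Likewise two lie in $Y^*$, and $Y$ is tight.

Every other $X_I$ has more than $s$ vertices of $U$ in $Y$ or in $Y^*$. By (T) we can add it to that side, preserving tightness and the position of the branches already placed. We end with a clean set having at least two branches on each side, a contradiction. So stage $j+1$ can start with $U_\nu$. ∎

## 7. Proof of the Converse

Let $f$ be cyclotomic and of finite rank. We hold the lotteries of Lemmas 11 and 12.

A *decoration* of a bag $B=M\cup S$ is a step function which assigns a vector in $\mathcal Q_{|Q|}$ to each ordered clique $Q\subseteq B$ meeting $M$, compatibly with reordering. Glue one copy of each vector onto its clique in the edgeless graph on $B$, and label only $S$. This gives the *value* of the bag in $\mathcal Q_{|S|}$, which is multilinear in the vectors. We define in the same way the value of a set of decorated cliques within a subset of $B$, with a given ordered set of labeled vertices.

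**Lemma 21.** Suppose that a nonempty set $D\subseteq M$, a bounded set $P\subseteq B$, a linear order of $D\cup P$ and a set of decorated cliques in $D\cup P$ are definable. Their value with labels $P$ has an expansion on $D$ over any fixed basis of $\mathcal Q_{|P|}$.

*Proof.* Take the elimination forest (F2) of $D\setminus P$. Assign each clique not contained in $P$ to its lowest vertex. Let $P_x$ consist of $P$, the vertex $x$, and the neighbors in $D\setminus P$ of the subtree of $x$.

Let $y_x$ be the value of the part formed by the subtrees of $x$ and its earlier siblings. Its labels are $P_z$ if $x$ has parent $z$, and $P$ if it has none. Then $y_x$ is a multilinear function of the values at the previous sibling and at the last child of $x$, where these exist. This function is chosen definably from a finite list.

Color each $x$ by a basis index for $y_x$, and give it the corresponding structure constant as weight. A final linear map accounts for the cliques in $P$. Its coefficient is placed on the least element of $D$. ∎

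**Proposition 22.** There are finite sets $\Omega_r\subseteq\mathcal Q_r$, depending only on $f$ and $k$, which every character maps into $\mathbb K$ and which have the following property. For every decoration, the value of the bag has an expansion over $\Omega_{|S|}$ on $M$.

*Proof.* Put into $\Omega_r$ the primitive idempotents of $\mathcal Q_r$ and a basis of its radical. These form a basis on which characters take the values 0 and 1. For each $m\le k+1$, call a representation $\rho_i$ of $\mathcal A_{r,m}$ *relevant* if it is nonzero on some proper piece. Add $\mathrm{Tr}(e_i)$ to $\Omega_r$ for each relevant $\rho_i$.

Let $\chi$ be a character. By (2), (3) and Definition 6,
$$\sum_i\mathrm{mult}_\lambda(\rho_i(H))\;\chi(\mathrm{Tr}(e_i))\in\mathbb K$$
for every proper $H$ and every $\lambda\ne0$. Here $\mathrm{mult}_\lambda$ is algebraic multiplicity, and $i$ ranges over the relevant indices. The integer vectors $(\mathrm{mult}_\lambda\rho_i(H))_i$ have full rank. Indeed, a vector orthogonal to all of them gives a linear relation among the traces of the relevant $\rho_i$ on the ideal spanned by the proper pieces. But this ideal maps onto the product of the relevant matrix algebras. Hence each $\chi(\mathrm{Tr}(e_i))$ lies in $\mathbb K$.

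Now consider a bag. If $|B|\le n$, order $M$ uniformly at random. If Proposition 15 yields a root $R$, order $M$ by Lemma 13 with the root $R\cup S$. In both cases Lemma 21 finishes the proof.

So suppose we have a ring. By Lemma 3(iii) we may treat it as definable. For each $t$, take the least $h\ge1$ such that $Z_t\cup\dots\cup Z_{t+h}$ is not a clique, and let $R_t$ be the union of this set and $W$. Cliques are bounded, so $R_t$ is a root. If $S\not\subseteq W$, the first vertex of $S\setminus W$ singles out some $D_t$, and we proceed as above with $R_t$. We may therefore assume $S\subseteq W$.

By (R1), the indices $t'$ for which a vertex of $D_t$ lies in $Z_{t'}$ form a possibly empty interval ending at $t$ and omitting $t+1$. Together with (R2), this gives $N(D_t\setminus R_t)\subseteq R_t$. Order all $D_t$ in parallel by Lemma 13, and order $W\setminus S$ at random. Listing $W,D_t,D_{t+1},\dots$ gives a linear order $<_t$ of $B$. The orders $<_t$ and $<_{t+1}$ agree on $Z_{t+1}$.

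The cliques assigned to $t$ by (R2) form a decorated piece on $W\cup D_t\cup Z_{t+1}$, with labels $W$, left tuple $Z_t$ and right tuple $Z_{t+1}$. The product of these pieces is proper. Its closure is $B$ with all decorations except those inside $W$.

Apply Lemma 21 to each piece, with $P=W\cup Z_t\cup Z_{t+1}$ and a basis of $\mathcal Q_{|P|}$ consisting of graphs. Store the chosen basis graph as a color on $D_t$. By Lemma 3(ii), it remains to expand $\mathrm{Tr}(\prod_tx_t)$, where the $x_t\in\mathcal A_{|W|,m}$ are pieces from a finite list and their product is proper.

Split each $x_t$ into its components in the semisimple part and in the radical. Let $\pi_J$ be the term of the product which uses the radical components exactly at the positions in $J$. It vanishes unless $|J|$ is bounded. We obtain
$$\mathrm{Tr}\Big(\prod_tx_t\Big)=\sum_{i\text{ relevant}}\operatorname{tr}\Big(\prod_t\rho_i(x_t)\Big)\mathrm{Tr}(e_i)+\sum_{J\neq\emptyset}\ \sum_{t\in J}\frac1{|J|}\mathrm{Tr}(\pi_J).$$

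Each matrix trace in the first sum is a $\mathbb K$-sum. Store a matrix index on each $D_t$, and put the corresponding entry of $\rho_i(x_t)$ on its least element.

In the second sum, code $J$ by $\bigcup_{t'\in J}D_{t'}$ and $t$ by $D_t$. Given these, rotate the product to start at $t$. Store a basis index for each partial product, with the structure constants as weights. The least element of $D_t$ carries the final complex coefficient. This expands $\mathrm{Tr}(\pi_J)$ over the basis in $\Omega_{|W|}$.

If $W=S$, we are done. Otherwise we must multiply by the decorations inside $W$ and forget the labels in $W\setminus S$. This is a linear map chosen definably from a finite list. Expand its values over the basis in $\Omega_{|S|}$, and place the coefficients on the least element of $W\setminus S$. ∎

**Lemma 23.** Let $\Omega$ be a finite subset of a finite-dimensional commutative algebra $\mathcal Q$. Let a step function assign some $u_i\in\Omega$ to each member $D_i$ of a nonempty definable family of disjoint nonempty sets. Suppose that all characters map $\Omega$ into $\mathbb K$, or that all $D_i$ are singletons. Then $\prod_iu_i$ has an expansion on $\bigcup_iD_i$ over a finite set depending only on $\mathcal Q$ and $\Omega$.

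*Proof.* Let $e_\chi$ be the primitive idempotent belonging to the character $\chi$. Each $e_\chi(u_i-\chi(u_i))$ lies in the radical, so
$$\prod_iu_i=\sum_\chi\ \sum_{|J|<\dim\mathcal Q}\Big(\prod_{i\notin J}\chi(u_i)\Big)\;e_\chi\prod_{i\in J}(u_i-\chi(u_i)).$$
Code $J$ by $\bigcup_{i\in J}D_i$. The scalar factor is a $\mathbb K$-sum by Lemma 3, and the vector factor is a step function. ∎

*Proof of Theorem 8.* For a member $C$ with boundary $S$, consider the graph on $C\cup S$ with labels $S$ and with all edges of $G$ that have an end in $C$. Let $v_C\in\mathcal Q_{|S|}$ be its class. An *edge class* is a maximal set of edges with the same ends. Assign it to the lowest member whose margin contains one of these ends.

Then $v_C$ is obtained by gluing two kinds of vectors onto cliques of the bag of $C$. Each bundle of children contributes the product of their vectors. Each edge class assigned to $C$ contributes the product of its edges.

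We introduce three kinds of states.

- Each member has a state in $\Omega_{|S|}$, stored on its margin.
- Each bundle has a state from the finite set given by Lemma 23 for the product of the states of its members. It is stored on the union of their margins.
- Each edge class has a state from the finite set given by Lemma 23 for the product of its edges. It is stored on these edges. Here we work in the subalgebra generated by a single edge or loop, so that no order of the ends is needed.

The states of the bundles and edge classes define a decoration of every bag, by multiplying the at most two states on each clique. Weight the state of each bundle and edge class by its coefficient from Lemma 23. Weight the state of each member by its coefficient from Proposition 22. For each kind of state the sets involved are disjoint. By Lemma 3(ii), the product of all the weights is a $\mathbb K$-sum on $V\cup E$.

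By multilinearity and induction up the hierarchy, the weighted sum of the state of $C$, over all choices of states at and below $C$, equals $v_C$. The members with empty boundary are the components of $G$. So the weighted sum of the state $y$ of their bundle is the class of $G$ in $\mathcal Q_0$.

Summing also over the outcomes of the lotteries, we get $f(G)=\sum_yf(y)\,g_y(G)$. Here $y$ ranges over a fixed finite set, and each $g_y$ is a $\mathbb K$-sum on $V\cup E$. This is a CMSOL-parameter. ∎

## 8. Proving Non-definability

### Parameters of finite rank which are not cyclotomic

The cycle $C_n$ is $\mathrm{cl}(H^n)$ for the proper $(0,1)$-piece $H$ consisting of one edge. The following statements concern definability on all graphs.

**Corollary 24.** Let $h:\mathbb N\to\mathbb C$. Then $h(\kappa(G))$ is a CMSOL-parameter if and only if $h$ satisfies a linear recurrence whose characteristic roots lie in $\mathbb K$.

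*Proof.* If the parameter has finite rank, then $h$ satisfies a linear recurrence. The characters of $\mathcal Q_0$ are the functions $\alpha^{\kappa(G)}$, where $\alpha$ is a root of the minimal recurrence. Their value on $C_n$ is $\alpha\cdot1^n$, so Theorem 7 gives $\alpha\in\mathbb K$.

Conversely, $h(\kappa)$ is a linear combination of functions $\kappa^i\alpha^\kappa$ with $\alpha\in\mathbb K$ and of indicators of $\kappa=i$. These are $\mathbb K$-sums by Lemma 3. ∎

Since $\sqrt2\in\mathbb K$ and $\sqrt[3]2\notin\mathbb K$, this gives the first example of the introduction.

**Corollary 25.** The Tutte evaluation $T(G;x,y)$ is a CMSOL-parameter if and only if $x,y\in\mathbb K$. The chromatic evaluation $P(G;q)$ is a CMSOL-parameter if and only if $q\in\mathbb K$.

*Proof.* Both parameters are multiplicative, so each is a character of its own algebra $\mathcal Q_0$. We have
$$T(C_n;x,y)=\frac{x^n}{x-1}+\Big(y-\frac x{x-1}\Big)\quad(x\ne1),\qquad T(C_n;1,y)=n+y-1,$$
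and $P(C_n;q)=(q-1)^n+(q-1)(-1)^n$. Theorem 7 gives $x,y\in\mathbb K$ and $q\in\mathbb K$, respectively.

Conversely, write $\kappa(A)$ for the number of components of $(V,A)$. Then
$$T=\sum_{A\subseteq E}(x-1)^{\kappa(A)-\kappa(G)}(y-1)^{|A|-|V|+\kappa(A)},\qquad P=\sum_{A\subseteq E}(-1)^{|A|}q^{\kappa(A)}.$$
A factor with nonzero base in $\mathbb K$ is a $\mathbb K$-sum by Lemma 3. A factor with base zero is the indicator of a definable condition. ∎

### Classes of unbounded tree-width

*Proof of Theorem 9.* For $i\ge2$, let $s_i(G)$ count the edge sets of $G$ which form a subgraph homeomorphic to the wall of height $i$. By the excluded grid theorem [22] there are $G_i\in\mathcal C$ with $s_i(G_i)\ge1$. Put
$$f=\sum_ic_is_i,\qquad c_i=i^{|V(G_i)|+|E(G_i)|}.$$
The sum is finite on each graph. An expression (1) grows at most exponentially in $|V|+|E|$, so it cannot agree with $f$ on all $G_i$.

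Fix $r$. There is a constant $b$ such that every separation of order at most $r$ of a graph homeomorphic to a wall has at most $b$ vertices of degree 3 on one of its sides. Call an edge set of an $r$-labeled graph *light* if at most $b$ of its unlabeled vertices have degree 3, the others have degree 2, and no component is an unlabeled cycle. After suppressing unlabeled vertices of degree 2, light sets have finitely many shapes $\sigma$, each definable. Let $n_\sigma(G)$ count the edge sets of shape $\sigma$.

There is an $i_0$ such that, for $i\ge i_0$, every wall counted by $s_i(GG')$ has exactly one light half. Hence there are functions $a_\sigma$ with
$$f(GG')=\sum_{i<i_0}c_is_i(GG')+\sum_\sigma\big(n_\sigma(G)a_\sigma(G')+a_\sigma(G)n_\sigma(G')\big).\tag{9}$$
Each $s_i$ is a CMSOL-parameter, so $f$ has finite rank.

Take $\Psi$ as in Section 4, with two colors of weight 1 and with $q$ large enough to define the light shapes and the walls of height less than $i_0$. All $n_\sigma$, and all $s_i$ with $i<i_0$, vanish on the ideal $\ker\Psi$. By (9), $f(x\cdot xG)=0$ for every $x\in\ker\Psi$ and every $G$. So $x^2=0$ in $\mathcal Q_r$, and every character of $\mathcal Q_r$ vanishes on $\ker\Psi$. By Lemma 10, $f$ is cyclotomic. ∎
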